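# The Hilbert criterion and convexity on arbitrary Hamiltonian Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleman proved that analytic and symplectic semistability coincide for energy complete actions. We remove the completeness hypothesis. For every point, the two notions can differ only at levels on the relative boundary of a convex set. If the manifold has one stable point, they agree outside a closed pluripolar set. We also give a necessary and sufficient condition for them to agree everywhere. The same method proves nonabelian convexity for every connected Hamiltonian Kähler manifold on which the complexified group acts.

## 1. Introduction

### Setting

Let $K$ be a compact connected Lie group and $G=K^{\mathbb C}$. Fix an invariant inner product on $\mathfrak p=i\mathfrak k$. Throughout, $(X,\omega)$ is a connected Kähler manifold with a holomorphic $G$-action, $\omega$ is $K$-invariant, and $\mu:X\to\mathfrak p$ is an equivariant moment map: $\operatorname{grad}\langle\mu,s\rangle=s_X$ for $s\in\mathfrak p$. Nothing else is assumed.

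The *weight* of the trajectory $t\mapsto e^{ts}x$ is the increasing limit
$$\lambda(x,s)=\lim_{t\to\infty}\langle\mu(e^{ts}x),s\rangle\in\mathbb R\cup\{\infty\}.$$
The analytically semistable, symplectically semistable and polystable loci are
$$X^{an}=\{x:\lambda(x,\cdot)\ge0\},\quad X^{ss}=\{x:0\in\mu(\overline{Gx})\},\quad X^{ps}=\{x:0\in\mu(Gx)\}.$$
The stable locus $X^s$ consists of the polystable points with $\mathfrak g_x=0$.

The Kempf–Ness function $\Psi:X\times G\to\mathbb R$ is smooth and left $K$-invariant in $g$. It satisfies $\Psi(x,e)=0$ and
$$\tfrac d{dt}\Psi(x,e^{ts}g)=\langle\mu(e^{ts}gx),s\rangle .$$
It defines a convex function $f_x(Kg)=\Psi(x,g)$ on the Hadamard manifold $M=K\backslash G$, with base point $o=K$. We have $|\nabla f_x(Kg)|=|\mu(gx)|$. The asymptotic slope of $f_x$ along the geodesic ray $Ke^{ts}g$ is $\lambda(gx,s)$.

Fix a maximal torus $T\subset K$ and a closed Weyl chamber $\mathfrak a_+\subset i\mathfrak t$. Let $\mu_+(x)$ be the point of $\mathfrak a_+$ conjugate to $\mu(x)$, and put $\Delta(Z)=\mu_+(Z)$ for $Z\subset X$.

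For $\xi\in\mathfrak a_+$, the orbit $O_\xi=\mathrm{Ad}_K(-\xi)$ is a compact Kähler $G$-manifold whose moment map is the inclusion. Put $X_\xi=X\times O_\xi$ and
$$\Delta^{an}(x)=\{\xi\in\mathfrak a_+:\ \exists\,y\in O_\xi\ \ \forall s\in\mathfrak p,\ \ \lambda(x,s)+\lambda(y,s)\ge0\}.$$
Thus $\Delta^{an}(x)$ and $\Delta(\overline{Gx})$ are the sets of levels at which $x$ is analytically, respectively symplectically, semistable. Level $0$ gives the usual notions. We write $\operatorname{ri}$ for relative interior. "Pluripolar" means locally pluripolar.

### Previously known results

An action is *energy complete* if every trajectory of finite weight converges. Teleman [T] proved that then $X^{an}=X^{ss}$. Biliotti and Windare [BW] extended this to real reductive groups under the same hypothesis. See [GRS] for the compact case.

Without completeness, stability has a numerical criterion [M1]. Polystability has one under growth assumptions on $\mu$ and on the action [M2]. Convex analysis shows that $x\in X^{an}$ if and only if $\inf_{Gx}|\mu|=0$ [KLM, HS], but this does not produce a zero of $\mu$. For projective orbits, Hirai [Hi] describes the moment polytope by asymptotic slopes.

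Convexity of $\Delta(X)$ and connectedness of the fibres of $\mu$ are known for compact $X$ [Ki] and for proper $\mu$ [HNP, S2]. Heinzner and Huckleberry [HH1] proved them for *regular* actions. These are actions modelled, on a dense neighbourhood of each orbit, on analytic subsets of algebraic $G$-varieties. They include algebraic and Stein actions. Knop [Kn] deduced that $\mu_+$ is open onto its image in these cases.

### New results

**Theorem A (the criterion at almost every point).**

1. $X^{an}\ne\emptyset$ if and only if $\inf_X|\mu|=0$. In that case $X\setminus X^{an}$ is pluripolar.
2. If $X^s\neq\emptyset$, then $X\setminus X^s$ is closed and pluripolar.
3. If $X^{ps}$ has positive measure, then $X\setminus X^{ps}$ is pluripolar. Hence $X^{an}$ and $X^{ss}$ agree outside a closed pluripolar set.
4. The hypothesis of (3) holds for $X_\xi$ whenever $\xi\in\operatorname{ri}\Delta(X)$.

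**Theorem B (the criterion at every point).** For every $x\in X$, the set $\Delta^{an}(x)$ is closed and convex, and
$$\operatorname{ri}\Delta^{an}(x)\subset\Delta(Gx)\subset\Delta(\overline{Gx})\subset\Delta^{an}(x).$$

**Theorem C (convexity).**

1. $\Delta(Z)$ is convex if $Z$ is $X$, an orbit closure, or an irreducible $G$-invariant analytic subset.
2. $\Delta(X)$ is a rational polyhedral cone near each of its points, and $\mu_+:X\to\Delta(X)$ is open.
3. $\Delta^{an}(x)=\overline{\Delta(X)}$ for $x$ outside a pluripolar set.
4. $\mu^{-1}(\xi)$ is connected for every $\xi\in\operatorname{ri}\Delta(X)$.

For $c\geq0$, call $X$ *$c$-complete* if every trajectory with $\lambda(x,s)\le c|s|$ converges. Energy completeness means $c$-completeness for all $c$.

**Theorem D (exact criteria).**

1. $x\in X^{ss}$ if and only if $x\in X^{an}$ and every trajectory of weight zero starting in $\overline{Gx}\cap X^{an}$ converges to a point of $X^{an}$.
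2. If $X$ is $c$-complete, then $X_\xi^{an}=X_\xi^{ss}$ for all $|\xi|\le c$. In particular, $0$-completeness suffices for Teleman's theorem.
3. $x\in X^{ps}$ if and only if $x\in X^{an}$ and every ray on which $f_x$ has slope zero is asymptotic to a complete geodesic on which $f_x$ has slope zero in both directions.

Part (3) is the criterion of [M2] without its growth assumptions. Under Teleman's own hypothesis we obtain a stronger conclusion.

**Corollary E.** Let $X$ be energy complete. Then $\Delta^{an}(x)=\Delta(\overline{Gx})$ for every $x$. The set $\Delta(X)$ is closed, convex and locally polyhedral, and it equals $\Delta(\overline{Gx})$ for $x$ outside a pluripolar set. All fibres of $\mu$ are connected.

The examples in §7 show that the restrictions in Theorems A–C are needed. In particular, "pluripolar" cannot be replaced by "analytic".

There are two main new steps. Lemma 6 carries the existence of a zero from one level towards any level at which the Kempf–Ness function is merely bounded below. Section 5 detects stability by a weighted integral whose finiteness is controlled by a plurisubharmonic (psh) function. Theorem D refines Teleman's induction on the rank of the stabilizer.

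## 2. Preliminaries

We use the following published results. For (F1)–(F3) see [HHL, HL, HH2, S1]. They are also the inputs of [T].

**(F1)** $X^{ss}$ is open. For $x\in X^{ss}$, the set $r(x)=\overline{Gx}\cap\mu^{-1}(0)$ is one $K$-orbit, and $r:X^{ss}\to\mu^{-1}(0)/K$ is continuous.

**(F2)** Every zero of $\mu$ has a $G$-invariant open neighbourhood $U\subset X^{ss}$ carrying a smooth $K$-invariant function $\varphi$ with $d\varphi(s_X)=\langle\mu,s\rangle$. Hence $\Psi(x,g)=\varphi(gx)-\varphi(x)$ for $x\in U$.

**(F3)** If a torus $S\subset K$ fixes $z$, then some $S^{\mathbb C}$-invariant neighbourhood of $z$ is equivariantly biholomorphic to a neighbourhood of $0$ in $T_zX$, with $z\mapsto0$.

**(F4)** [M1, T] $X^s$ is open, and $x\in X^s$ if and only if $\lambda(x,s)>0$ for all $s\ne0$.

**(F5)** [S2, Theorem 6.5] For each $x$ there is a rational convex polyhedral cone $\mathcal C_x$ with vertex $\mu_+(x)$ with the following property. There are arbitrarily small $K$-invariant neighbourhoods $U$ of $Kx$ such that $\Delta(U)$ is a neighbourhood of the vertex in $\mathcal C_x$.

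**(F6)** (Kiselman–Loeb minimum principle [Lo]; in this form [Le, Lemma 9.2].) Let $B$ be a ball and $\Phi$ a smooth, left $K$-invariant psh function on $B\times G$. Then $\inf_g\Phi(\cdot,g)$ is psh or identically $-\infty$.

Pluripolar sets have measure zero and are stable under countable unions. Closed pluripolar sets do not disconnect a manifold. So (F1) gives:
$$X\setminus X^{ss}\text{ pluripolar}\ \Longrightarrow\ \mu^{-1}(0)\text{ connected}.\tag{1}$$

We also use *slicing*: if $E\subset B\times B'$ is pluripolar, then so is $\{b:\{b\}\times B'\subset E\}$. Indeed, locally $E\subset\{u=-\infty\}$ with $u$ psh, and $u(\cdot,b')\not\equiv-\infty$ for some $b'$.

Finally, *a trajectory with an accumulation point $z$ converges*. By monotonicity, $\langle\mu(e^{ts}z),s\rangle$ is constant in $t$, so $s_X(z)=0$. Apply (F3) to the closure of $\exp(i\mathbb Rs)$. In that chart the trajectory is $\sum_\chi e^{t\chi(s)}x_\chi$, and such a sum converges if it accumulates.

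The first lemma is known (cf. [KLM, HS]).

**Lemma 1.** Let $f$ be a smooth convex function on $M$.

(a) Asymptotic rays have the same slope.

(b) If all slopes are positive, then $f\ge\delta\, d(o,\cdot)-C$ for some $\delta>0$ and $C$. Continuity of $f$ suffices here.

(c) All slopes are nonnegative if and only if $\inf|\nabla f|=0$.

(d) The negative gradient flow exists for all $t\ge0$. Along it, $|\nabla f|$ is nonincreasing and $f\to\inf f$. If $\inf f>-\infty$, then $|\nabla f|\to0$.

*Proof.* (a) Let $\gamma,\gamma'$ be asymptotic unit speed rays, and let $\gamma$ have slope $\ell$. The segments from $\gamma'(0)$ to $\gamma(n)$ converge to $\gamma'$. Convexity on them gives $f(\gamma'(t))\le f(\gamma'(0))+t\ell$. Now exchange the rays.

(b) By convexity and compactness of the set of directions, $f>f(o)$ on some sphere centred at $o$. Convexity gives linear growth outside it.

(c) By (a), the slope of any unit speed ray is at least $-|\nabla f(p)|$ for every $p$. Conversely, suppose the slopes are nonnegative and let $\varepsilon>0$. By (b), $f+\varepsilon d(o,\cdot)$ has a minimum. At that point $|\nabla f|\le\varepsilon$.

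(d) Along a flow line $p_t$ we have $\frac d{dt}|\nabla f|^2=-2\operatorname{Hess}f(\nabla f,\nabla f)\le0$, which also gives existence. For each $q\in M$, convexity gives
$$\tfrac d{dt}\tfrac12d(p_t,q)^2\le f(q)-f(p_t).$$
Hence $\lim f(p_t)\le f(q)$. If $\inf f$ is finite, then so is $\int_0^\infty|\nabla f(p_t)|^2dt$. ∎

In particular, $X^{an}=\{x:\inf_{Gx}|\mu|=0\}$ is $G$-invariant and contains $X^{ss}$.

The next lemma is a variant of the exhaustion lemma of [HH1].

**Lemma 2.** Let $x\in X^{ss}$, and let $C$ be a compact $K$-invariant neighbourhood of $r(x)$. Then $m=\inf f_x$ is finite, and there are $\varepsilon,\delta>0$ such that:

(a) if $\Psi(x,g)\le m+\varepsilon$, then $gx\in C$;

(b) every point of $\overline{Gx}$ with $|\mu|<\delta$ lies in $C$;

(c) for every $c$, the set $\{gx:\Psi(x,g)\le c\}$ is relatively compact in $X^{ss}$.

*Proof.* Write $Z=\overline{Gx}$ and $r(x)=Kz$. Take $U,\varphi$ from (F2) at $z$, so that $Gx\subset U$. Shrink $C$ so that $C\subset U$. We use the continuous map $M\to X/K$, $Kg\mapsto Kgx$.

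By (F1), $|\mu|$ has a positive lower bound on $Z\cap\partial C$. Start the gradient flow at a point $Kg$ with $gx$ close to $z$. By Lemma 1(d), its image never reaches $\partial C$. Since $\varphi$ is bounded on $C$, the number $m$ is finite. Then $|\mu|\to0$ along the flow, so its image tends to $Kz$. Therefore $m=\varphi(z)-\varphi(x)$.

It follows that $\varphi\ge\varphi(z)$ on $Z\cap U$. A point where equality holds minimizes $\varphi$ on its own orbit. It is therefore a zero of $\mu$ and lies in $Kz$. So we can choose $\varepsilon>0$ with $\varphi>\varphi(z)+\varepsilon$ on $Z\cap\partial C$.

The set $\Sigma=\{f_x\le m+\varepsilon\}$ is convex, hence connected. Its image meets the interior of $C$ and avoids $\partial C$. This proves (a).

On the compact set $Z\cap C\cap\{\varphi=\varphi(z)+\varepsilon\}$ we have $|\mu|\ge\delta$ for some $\delta>0$. Let $p\notin\Sigma$, and let $q$ be the nearest point of $\Sigma$. The geodesic from $q$ to $p$ starts in the direction of $\nabla f_x(q)$, whose norm is at least $\delta$. By convexity,
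$$|\nabla f_x(p)|\ge\delta,\qquad f_x(p)\ge m+\varepsilon+\delta\,d(p,\Sigma).$$
The first inequality gives (b). By the second, the set in (c) lies in $QC$ for a compact set $Q\subset G$. ∎

## 3. Proof of Theorem D

**Reduction by a torus.** Let $x\in X^{an}$ and let $S$ be a maximal torus of $K_x$. Put $\mathfrak s=i\operatorname{Lie}S$, $L=Z_G(S)$ and $\mathfrak p_L=\mathfrak p\cap\operatorname{Lie}L$. Let $X'$ be the component through $x$ of the fixed point manifold $X^S$.

By equivariance, $\mu(X')\subset\mathfrak p_L$. For $u\in\mathfrak s$, the function $\langle\mu,u\rangle$ is constant on $X'$. It vanishes, because $\pm\langle\mu(x),u\rangle=\lambda(x,\pm u)\ge0$. Hence $\mu|_{X'}$ is a moment map for the action of the connected reductive group $L/S^{\mathbb C}$ on $X'$. In particular,
$$(X')^s\subset X^{ps}.\tag{2}$$
If $\mu(x)=0$, then $x\in(X')^s$ by (F4). Indeed, maximality of $S$ gives $s_X(x)\neq0$ for $s\in\mathfrak p_L\setminus\mathfrak s$.

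Applying (F4) to $X'$ and using (2) also gives the following.

**Lemma 3.** If $x\in X^{an}\setminus X^{ps}$, then $\lambda(x,s)=0$ for some $s\in\mathfrak p_L\setminus\mathfrak s$.

*Proof of D(1).* Assume the stated condition. Choose $y\in\overline{Gx}\cap X^{an}$ with $\operatorname{rk}K_y$ maximal. If $y$ is not polystable, take $S$ and $s$ from Lemma 3 applied to $y$. The point $\lim e^{ts}y\in \overline{Gx}\cap X^{an}$ is fixed by $S$ and by $\exp(i\mathbb Rs)$. This contradicts maximality. So $y\in X^{ps}$ and $x\in X^{ss}$.

Conversely, let $x\in X^{ss}$ and $y\in\overline{Gx}\cap X^{an}$. Since $\inf_{Gy}|\mu|=0$, Lemma 2(b) gives $y\in X^{ss}$. If $\lambda(y,s)=0$, then $\Psi(y,e^{ts})\le0$ for $t\ge0$. By Lemma 2(c), the trajectory accumulates, and hence converges, in $X^{ss}\subset X^{an}$. ∎

*Proof of D(2).* Trajectories in $O_\xi$ converge and have weight at least $-|\xi||s|$. So $X_\xi$ is $0$-complete when $|\xi|\le c$. It therefore suffices to verify the condition in (1) for a $0$-complete manifold $X$.

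Let $y\in X^{an}$, $\lambda(y,s)=0$ and $z=\lim e^{ts}y$. On the orbit $Z_G(s)z$, the map $\mu$ coincides with the moment map of $Z_G(s)$. By Lemma 1(c) for that group, it is enough to show $\lambda(z,u)\ge0$ for all $u\in\mathfrak p$ commuting with $s$.

Suppose $\lambda(z,u)<0$, and let $z'=\lim e^{tu}z$. Apply (F3) at $z'$ to the torus generated by $is$ and $iu$. The invariant chart contains $z$, and hence $y$. Write $y=\sum y_\chi$ in this chart. If $y_\chi\ne0$, then either $\chi(s)<0$, or $\chi(s)=0$ and $\chi(u)<0$. So $e^{t(s+\varepsilon u)}y\to z'$ for small $\varepsilon>0$.

The field $s_X$ vanishes along $e^{tu}z$, so $\langle\mu(z'),s\rangle=\langle\mu(z),s\rangle=0$. Thus $\lambda(y,s+\varepsilon u)=\varepsilon\lambda(z,u)<0$, a contradiction. ∎

*Proof of D(3).* Both conditions depend only on $Gx$. If $\mu(x)=0$ and $\lambda(x,s)=0$, then $s_X(x)=0$ and $f_x$ is constant on the geodesic $Ke^{ts}$. Every ray is asymptotic to one issuing from $o$, so the condition is necessary.

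For sufficiency, choose $x$ in its orbit with $\operatorname{rk}K_x$ maximal. If $x\notin X^{ps}$, take $S,s$ from Lemma 3. Adding an element of $\mathfrak s$ to $s$ does not change $\lambda(x,s)$. By avoiding countably many affine hyperplanes in $\mathfrak s$, we may arrange that the closure of $\exp(i\mathbb Rs)$ contains $S$. Its dimension then exceeds $\operatorname{rk}K_x$.

Let $Ke^{ts'}g$ be a geodesic asymptotic to $Ke^{ts}$ with both slopes zero. Asymptotic rays have conjugate directions, so $s'\in\mathrm{Ad}_Ks$. The convex function $f_x$ is constant on this geodesic, so $s'_X(gx)=0$. Hence $\operatorname{rk}K_{gx}>\operatorname{rk}K_x$, a contradiction. ∎

## 4. Changing the level

We use $d^cu=-du\circ J$ and the Riemannian metric $\omega(\cdot,J\cdot)$.

**Lemma 4.** If $\omega=dd^ch$ on an open set $B\subset X$, then $\Phi(x,g)=h(x)+\Psi(x,g)$ is psh on $B\times G$.

*Proof.* Let $\alpha(x,g)=gx$, and consider the closed $(1,1)$-form $\Omega=\alpha^*\omega-dd^c\Phi$. Let $a\in\mathfrak k$ act by left translation on $G$. By invariance and Cartan's formula,
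$$\iota_a\,dd^c\Phi=d\big(d\Phi(Ja)\big)=d\langle\mu\circ\alpha,ia\rangle=\iota_a\alpha^*\omega .$$
So $\iota_a\Omega=0$. Since $\Omega$ has type $(1,1)$, also $\iota_{Ja}\Omega=0$. Being closed and horizontal, $\Omega$ is pulled back from $B$. It vanishes on $B\times\{e\}$. Hence $dd^c\Phi=\alpha^*\omega\ge0$. ∎

**Lemma 5.** Let $j:W\to X$ be a holomorphic map from a connected complex manifold. Then $\{w:\inf f_{j(w)}=-\infty\}$ is either $W$ or pluripolar.

*Proof.* By Lemma 4 and (F6), the function $h(j(w))+\inf f_{j(w)}$ is locally psh or identically $-\infty$. The set of points near which it is identically $-\infty$ is therefore open and closed. ∎

Let $Y=K/T$. Give it the structure of a complex flag manifold of $G$ for which all the maps
$$\nu_\xi:Y\to O_\xi,\qquad \nu_\xi(kT)=-\mathrm{Ad}_k\xi\qquad(\xi\in\mathfrak a_+)$$
are holomorphic and $G$-equivariant. For $(x,y)\in X\times Y$, let $F_\xi:M\to\mathbb R$ be the Kempf–Ness function of $(x,\nu_\xi(y))\in X_\xi$. It vanishes at $o$, and its gradient at $Kg$ is represented by $\mu(gx)+\nu_\xi(gy)$. Consequently,
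$$F_\xi\text{ is affine in }\xi,\qquad|\nabla(F_\xi-F_\eta)|=|\xi-\eta|.\tag{3}$$

**Lemma 6.** Suppose that $(x,\nu_{\xi_0}(y))\in X_{\xi_0}^{ss}$ and that $F_{\xi_1}$ is bounded below. Put $\xi_\theta=(1-\theta)\xi_0+\theta\xi_1$.

(a) $\xi_\theta\in\Delta(\overline{Gx})$ for $0<\theta<1$.

(b) Let $C\subset X$ be compact and $K$-invariant, and suppose that $C\times O_{\xi_0}$ is a neighbourhood of $r(x,\nu_{\xi_0}(y))$. Then $\xi_\theta\in\Delta(C)$ for all small $\theta>0$.

*Proof.* Write $F_\theta=F_{\xi_\theta}=(1-\theta)F_0+\theta F_1$ and $m_i=\inf F_i$. Both $m_i$ are finite, by Lemma 2 and the hypothesis. By Lemma 1(d), there is a minimizing sequence $Kg_n$ for $F_\theta$ with
$$\mu(g_nx)+\nu_{\xi_\theta}(g_ny)\to0 .$$
For any $q\in M$ we have $\lim F_\theta(Kg_n)\le F_\theta(q)$. Together with $F_1\ge m_1$, this gives
$$\limsup F_0(Kg_n)\le F_0(q)+\frac\theta{1-\theta}\big(F_1(q)-m_1\big).\tag{4}$$
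By Lemma 2(c) applied to $X_{\xi_0}$, a subsequence of $g_nx$ converges to some $z\in\overline{Gx}$. Then $\mu_+(z)=\xi_\theta$, which proves (a).

For (b), take $\varepsilon$ from Lemma 2(a) for $C\times O_{\xi_0}$. Fix $q$ with $F_0(q)<m_0+\varepsilon$. For small $\theta$, the right side of (4) is less than $m_0+\varepsilon$. Hence $z\in C$. ∎

*Proof of C(1).* In each case $Z$ is the closure of the image of a holomorphic map $j:W\to X$ with $W$ connected. Take $W=X$, $W=G$ or $W=Z_{\rm reg}$, respectively.

For $\xi\in\Delta(Z)$, the set
$$V_\xi=\{(w,y)\in W\times Y:(j(w),\nu_\xi(y))\in X^{ss}_\xi\}$$
is open and nonempty by (F1). By Lemmas 2 and 5, applied to $j\times\nu_\xi$, the set $E_\xi\subset W\times Y$ where $F_\xi$ is unbounded below is pluripolar.

Given $\xi_0,\xi_1\in\Delta(Z)$, choose a point of $V_{\xi_0}\setminus E_{\xi_1}$. Lemma 6(a) shows that the segment between them lies in $\Delta(Z)$. ∎

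*Proof of C(2).* Let $x_0\in X$ and $\xi_0=\mu_+(x_0)$. Take $U$ as in (F5), and a compact $K$-invariant neighbourhood $C\subset U$ of $x_0$. By continuity of $r$, the pairs $(x,y)\in V_{\xi_0}$ with $r(x,\nu_{\xi_0}(y))\subset\operatorname{int}C\times O_{\xi_0}$ form a nonempty open set.

Given $\xi_1\in\Delta(X)$, choose such a pair outside $E_{\xi_1}$. Lemma 6(b) gives $\xi_\theta\in\Delta(U)\subset\mathcal C_{x_0}$ for small $\theta$. Hence $\xi_1\in\mathcal C_{x_0}$. Therefore
$$\Delta(U)\subset\Delta(X)\subset\mathcal C_{x_0}.$$
Both assertions now follow from (F5). ∎

*Proof of Theorem B, C(3) and A(1).* Lemma 1(c), applied in $X_\xi$, gives $\Delta^{an}(x)\subset\overline{\Delta(Gx)}$.

Take $Z$ and $j$ as above, and a countable dense subset $\{\xi_n\}$ of $\Delta(Z)$. For $(w,y)\notin\bigcup E_{\xi_n}$, all slopes of all $F_{\xi_n}$ are nonnegative. By (3), the same holds for $F_\xi$ whenever $\xi\in\overline{\Delta(Z)}$. By slicing,
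$$\Delta^{an}(j(w))=\overline{\Delta(Z)}\quad\text{for $w$ outside a pluripolar set.}$$

For $Z=X$ this is C(3). Testing whether $0$ belongs to this set, and using Lemma 1(c), gives A(1).

For $Z=\overline{Gx}$ we get $\Delta^{an}(x)=\overline{\Delta(Gx)}$, because $\Delta^{an}$ is constant on orbits. The manifold $G/G_x$, with the structure pulled back from $X$, satisfies our standing assumptions. So $\Delta(Gx)$ is convex by C(1). A convex set contains the relative interior of its closure, and Theorem B follows. ∎

## 5. Proof of A(2)

Embed $G$ as a closed subgroup of $SL_n(\mathbb C)$ with $K\subset SU(n)$. The function $\tau(g)=\operatorname{tr}(g^*g)$ is a $K$-invariant strictly psh exhaustion of $G$. Haar measure $dg$ is bi-invariant and is the squared modulus of a holomorphic volume form.

Choose $a,b>0$ such that every unit vector $s\in\mathfrak p$ has $\|\operatorname{ad}s\|\le a$ and largest eigenvalue at least $b$. Fix an integer $l$ with $2bl>a\dim_{\mathbb R}G$, and put
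$$I(x)=\int_G\tau(g)^l\,e^{-N\Psi(x,g)}\,dg .$$

Let $x_0$ be stable. By (F4) and Lemma 1(b), $f_{x_0}$ grows at least linearly. The function $\tau$ and the volumes of balls in $M$ grow at most exponentially. So we can fix $N>0$ with $I(x_0)<\infty$. Since $X^s$ is open, the following two steps prove A(2).

**Step 1: if $x\notin X^s$, then $I(x)=\infty$.**

Choose a unit vector $s$ with $\lambda(x,s)\le0$. Let $\mathfrak q\subset\mathfrak g$ be the sum of the eigenspaces of $\operatorname{ad}s$ with eigenvalue $\le0$. Let $Q_\rho$ be the exponential of the closed ball of radius $\rho$ in $\mathfrak q$.

For $q\in Q_1$, the elements $e^{ts}qe^{-ts}$ stay bounded for $t\ge0$. So the ray $Ke^{ts}q$ is asymptotic to $Ke^{ts}$. By Lemma 1(a), $f_x$ is nonincreasing along it. Thus $\Psi(x,\cdot)\le\max_{Q_1}\Psi(x,\cdot)$ on each of the sets
$$A_t=Ke^{ts}Q_1\ \supset\ K\,Q_{e^{-at}}\,e^{ts}\qquad(t\ge0).$$

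Since $\mathfrak k+\mathfrak q=\mathfrak g$, the set $KQ_\rho$ contains a ball about $e$ of radius comparable to $\rho$, for $\rho\le1$. Hence $A_t$ has measure at least $c\,e^{-at\dim_{\mathbb R}G}$. On $A_t$ we also have $\tau\ge c\,e^{2bt}$. Here $c>0$ is independent of $t$. By the choice of $l$, the integral over $A_t$ tends to infinity.

**Step 2: the set $\{I=\infty\}$ is pluripolar.**

We use Berndtsson's curvature argument [B] on finitely many isotypic components, in the spirit of [DZZ].

Let $\mathcal E\subset\mathcal O(G)$ be the finite-dimensional span of the matrix coefficients of $g\mapsto g^{\otimes l}$. The sum of the squared moduli of these coefficients is $\tau^l$. So $I(x)<\infty$ exactly when $\mathcal E\subset L^2(G,e^{-N\Psi(x,\cdot)}dg)$.

For $R>n$, the set $D_R=\{\tau<R\}$ is a connected, relatively compact, $K$-invariant Stein neighbourhood of $K$. Holomorphic functions on it are determined by their restrictions to $K$. By the Peter–Weyl theorem, $\mathcal E$ is therefore a sum of full isotypic components of $\mathcal O(D_R)$ for left translation by $K$.

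Let $B\subset X$ be a coordinate ball and $\Phi$ as in Lemma 4. Put $\phi=N\Phi+\varepsilon\tau$ with $\varepsilon>0$. Let $H(x)$ be the Gram matrix of a basis $(e_j)$ of $\mathcal E$ in $L^2(D_R,e^{-\phi(x,\cdot)}dg)$. We claim that $-\log\det H$ is psh.

Restrict to a complex line with coordinate $\zeta$, and fix a point on it. A constant change of basis makes $(e_j)$ orthonormal at that point. Let $P$ be the orthogonal projection onto $\mathcal E$, and put $u_j=\phi_\zeta e_j-P(\phi_\zeta e_j)$. Differentiation gives
$$\partial_\zeta\partial_{\bar\zeta}\log\det H=\operatorname{tr}H_{\zeta\bar\zeta}-\operatorname{tr}(H_\zeta H_{\bar\zeta})=\sum_j\Big(\|u_j\|^2-\int_{D_R}\phi_{\zeta\bar\zeta}|e_j|^2e^{-\phi}dg\Big).\tag{5}$$

The function $\phi_\zeta$ is $K$-invariant, and the Bergman projection commutes with $K$. So the Bergman projection of $\phi_\zeta e_j$ lies in $\mathcal E$, and it equals $P(\phi_\zeta e_j)$. Thus $u_j$ is the $L^2$-minimal solution of $\bar\partial u=e_j\,\bar\partial\phi_\zeta$ on $D_R$. Hörmander's estimate for forms of top holomorphic degree [D, Ch. VIII] gives
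$$\|u_j\|^2\le\int_{D_R}|\bar\partial\phi_\zeta|^2_{i\partial\bar\partial\phi}\,|e_j|^2e^{-\phi}dg .$$
Here $\partial$ and $\bar\partial$ are taken along $D_R$. Because $\phi$ is psh in all variables jointly, $|\bar\partial\phi_\zeta|^2_{i\partial\bar\partial\phi}\le\phi_{\zeta\bar\zeta}$. So (5) is nonpositive, which proves the claim.

Let $\varepsilon\to0$, and call the resulting Gram matrix $H_R$. The matrices $H_R$ are positive definite and increase with $R$. Hence the psh functions $-\log\det H_R$ decrease to a function $v$ that is psh or identically $-\infty$ on $B$.

An increasing family of positive definite matrices has bounded determinant if and only if it has bounded trace. So $\{v=-\infty\}=B\cap\{I=\infty\}$. As in Lemma 5, connectedness of $X$ and $I(x_0)<\infty$ exclude $v\equiv-\infty$ on every ball. ∎

## 6. Polystable points

*Proof of A(3).* Every polystable orbit contains a zero $z$ of $\mu$ such that a maximal torus $S$ of $K_z$ lies in $T$. Form $L$ and $X'$ as in §3, so that $z\in(X')^s$. There are only countably many pairs $(S,X')$. Fix one for which $GX'$ has positive measure.

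By A(2), the set $E'=X'\setminus(X')^s$ is pluripolar in $X'$. Consider
$$\pi:\widetilde X=G\times_LX'\to X,\qquad[g,x]\mapsto gx .$$
The set $\widetilde E=G\times_LE'$ is pluripolar in $\widetilde X$. By (2), $\pi(\widetilde X\setminus\widetilde E)\subset X^{ps}$.

We first show that $\pi$ is onto outside a proper analytic subset. Choose $s\in\mathfrak s$ with $\exp(i\mathbb Rs)$ dense in $S$. The semisimple orbit $\mathcal V=\mathrm{Ad}_Gs\cong G/L$ is a closed algebraic subset of $\mathfrak g$. The manifold $\widetilde X$ is a connected component of
$$\{(u,x)\in\mathcal V\times X:u_X(x)=0\}\cong G\times_LX^S .$$
The equation $u_X(x)=0$ is linear in $u$. It therefore defines an analytic subset of $\overline{\mathcal V}\times X$, where $\overline{\mathcal V}\subset\mathbb P(\mathfrak g\oplus\mathbb C)$ is the projective closure. The closure $\widehat X$ of $\widetilde X$ is an irreducible component of this subset. Its part at infinity $D=\widehat X\setminus\widetilde X$ is analytic and has smaller dimension.

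The projection $\widehat X\to X$ is proper and its image has positive measure. By Remmert's theorem it is surjective. All its fibres have dimension at least $k=\dim\widehat X-\dim X$. The points over which $D$ has a fibre of dimension at least $k$ form an analytic set of dimension at most $\dim D-k<\dim X$. All other points lie in the image of $\pi$.

Next, the critical values of $\pi$ lie in a countable union of complex submanifolds of positive codimension. So they form a pluripolar set.

Finally, let $x$ be a regular value in the image of $\pi$ that is not polystable. Then $\pi^{-1}(x)\subset\widetilde E$. Cover the regular locus of $\pi$ by countably many charts in which $\pi$ is a projection. Slicing shows that these points $x$ form a pluripolar set.

Hence $X\setminus X^{ps}$ is pluripolar. So is its closed subset $X\setminus X^{ss}$, outside which $X^{an}$ and $X^{ss}$ agree. ∎

*Proof of A(4).* We first treat one level. The set $\mu_+^{-1}(\operatorname{ri}\Delta(X))$ is open and nonempty. So it contains a point $x_0$ of principal $K$-orbit type, and we may assume $\eta=\mu(x_0)\in\mathfrak a_+$. The point $z=(x_0,-\eta)$ is a zero of the moment map of $X_\eta$, and $K_z=K_{x_0}$.

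Let $\mathcal N=(\mathfrak g\cdot z)^\perp$. Every $(v,w)\in\mathcal N$ satisfies $d\mu(v)+w=0$. If $v=a_X(x_0)$ with $a\in\mathfrak k$, equivariance gives $(v,w)=a\cdot z$, so $(v,w)=0$. Thus $\mathcal N$ embeds $K_z$-equivariantly in $T_{x_0}X/\mathfrak k\cdot x_0$. The group $K_z$ acts trivially on this quotient, because $x_0$ is principal.

Form $X'\subset X_\eta$ at $z$ as in §3. Then $\mathcal N\subset T_zX'$, so $G\times X'\to X_\eta$ is a submersion at $(e,z)$. Since $(X')^s$ is a neighbourhood of $z$ in $X'$, (2) shows that $X_\eta^{ps}$ has nonempty interior.

Now let $\xi\in\operatorname{ri}\Delta(X)$. Write $\xi=(1-\theta)\eta+\theta\xi_1$ with $\xi_1\in\Delta(X)$ and $0<\theta<1$. Since $E_{\xi_1}$ is pluripolar, there is a set of pairs $(x,y)\in X\times Y$ of positive measure for which $(x,\nu_\eta(y))$ is polystable and $F_{\xi_1}$ is bounded below. It suffices to show that $(x,\nu_\xi(y))$ is polystable for each such pair.

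Moving the pair by $G$, assume $\mu(x)+\nu_\eta(y)=0$. The functions $F_\eta$ and $F_{\xi_1}$ have nonnegative slopes, and so does $F_\xi$. Suppose $F_\xi$ has slope zero along $Ke^{ts}$. By (3), so does $F_\eta$. Hence $e^{ts}$ fixes $(x,\nu_\eta(y))$.

Because $\eta\in\operatorname{ri}\Delta(X)$, every root vanishing at $\eta$ vanishes on $\Delta(X)$. So $\nu_\xi$ factors equivariantly through $\nu_\eta$, and $e^{ts}$ fixes $(x,\nu_\xi(y))$. Therefore $F_\xi$ is affine, and hence constant, on the whole geodesic $Ke^{ts}$. Theorem D(3) gives polystability. ∎

*Proof of C(4).* By A(3), A(4) and (1), the zero level in $X_\xi$ is connected. Its quotient by $K$ is $\mu^{-1}(\xi)/K_\xi$, and the centralizer $K_\xi$ is connected. ∎

*Proof of Corollary E.* By D(2), $X_\xi^{an}=X_\xi^{ss}$ for all $\xi$. This gives $\Delta^{an}(x)\subset\Delta(\overline{Gx})$, and Theorem B gives equality. The statements about $\Delta(X)$ follow from Theorem C. For $\xi\in\Delta(X)$, A(1) shows that $X_\xi\setminus X_\xi^{ss}$ is pluripolar. Connectedness of $\mu^{-1}(\xi)$ follows as in C(4). ∎

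## 7. Sharpness

In Examples 1–3, $G=\mathbb C^*$ multiplies the coordinate $w$ on an open set $X\subset\mathbb C^2$. We take $\omega=dd^c\varphi$ and $\mu=\partial\varphi/\partial\log|w|$. For $w\ne0$ we will have $\lambda(x,1)=\infty$ and $\lambda(x,-1)=-\lim_{w\to0}\mu$.

**1. The exceptional set need not be analytic.** Let $P\subset\mathbb C$ be a nonempty compact polar set, for instance an uncountable one. By Evans' theorem there is a subharmonic function $h$ that is harmonic off $P$ and tends to $-\infty$ at $P$. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ near $+\infty$. On $X=\mathbb C\times\mathbb C^*$, the function
$$\varphi=|z|^2+|w|^2+\chi\big(h(z)-\log|w|\big)$$
is smooth and strictly psh. All orbits are closed. The image under $\mu$ of the orbit over $z$ is $(-1,\infty)$ if $z\notin P$, and $(0,\infty)$ if $z\in P$. So stable points exist, and $X^{an}\setminus X^{ss}=P\times\mathbb C^*$.

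**2. The hypotheses of A(3) and C(4) are needed.** For a closed set $\Gamma\subset\mathbb C$, take $X=\mathbb C^2\setminus(\Gamma\times\{0\})$ and $\varphi=|z|^2+|w|^2$. Then
$$X^{an}=X,\qquad X^{ss}=(\mathbb C\setminus\Gamma)\times\mathbb C,\qquad\mu^{-1}(0)\cong\mathbb C\setminus\Gamma.$$
If $\Gamma$ is a disc, the criterion fails on an open set. If $\Gamma$ is a circle, the fibre over the boundary level $0$ is disconnected. This last action is therefore not regular in the sense of [HH1].

**3. Analytic semistability is not open in general.** This question is raised in the introduction of [T]. Let $(a_j)$ be a dense sequence of distinct points of $\mathbb C$ with $|a_j|\le j$. On $\mathbb C\times\mathbb C^*$, take the smooth function
$$\varphi=|z|^2+|w|^2+\sum_j2^{-j}\log\big(|z-a_j|^2+|w|^2\big).$$
By dominated convergence, $\lim_{w\to0}\mu$ equals $2^{1-j}$ at $z=a_j$ and $0$ elsewhere. So $X^{an}=(\mathbb C\setminus\{a_j\}_j)\times\mathbb C^*$ is nonempty and has empty interior.

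**4. Theorem B is sharp, and $0$-completeness is strictly weaker than energy completeness.** Take $X=\mathbb C^*\subset\mathbb P^1$ with $\mu=(|w|^2-1)/(|w|^2+1)$. Then $\lambda(x,s)=|s|$, so $X$ is $c$-complete exactly for $c<1$. Here $\Delta^{an}(x)=[-1,1]$, while $\Delta(\overline{Gx})=(-1,1)$.
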